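\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{All exact affine conditioning maps:\\ sharp uniqueness of the ensemble Kalman update\\ without moment assumptions}
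\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ensemble Kalman update (EnKU) uses an affine map to turn a joint law of state and observation into an approximate posterior. Assuming finite second moments, Jorgensen and Marzouk gave sufficient conditions for it to be the only exact affine map, and showed that it is nearly maximal among maps whose linear part does not depend on the observed value. We replace their conditions by equivalences and remove both restrictions. First, we list every exact affine map on the exact set of the EnKU and determine precisely when the EnKU is the only one. Next, we classify all exact affine updates, with arbitrary dependence on the observation. For nondegenerate posteriors, each is a Kalman update on a quotient of the state space, up to symmetries, and a contraction on the remaining coordinates, whose law is an explicit random series. Among updates that add a gain correction to the state, the EnKU is the only exact one, with no exceptional class, even if the gain depends on the observation. A sharp Wasserstein inequality quantifies this. Finally, we disprove the meagreness conjecture of Jorgensen and Marzouk in the topology they propose, and prove a corrected version.
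\end{abstract}

\noindent\textbf{Keywords.} Ensemble Kalman filter; exact conditioning; measure transport; non-Gaussian inference; random affine recursions; stationary measures.

\smallskip
\noindent\textbf{AMS subject classifications.} 62F15, 93E11, 60B15, 60E05.

\section{Introduction}
Let $(X,Y)\sim\pi$ be a state in $\R^n$ together with an observation in $\R^m$. Write $\eta$ for the law of $Y$ and $\pi_s$ for the posterior, the conditional law of $X$ given $Y=s$. Ensemble filters approximate $\pi_s$ by applying one map to every sample of $\pi$ \cite{CRS,Ev,SBM}. The standard choice is the \emph{ensemble Kalman update} (EnKU)
\begin{equation}\label{eq:enku}
\ell^{\mathrm{EnKU}}_s(x,y)=x+K(s-y),
\end{equation}
where $K=\Sigma_{XY}\Sigma_{YY}^\dagger$ is the Kalman gain. This paper determines when an affine map of any kind reproduces the posterior exactly, and where the EnKU stands among such maps.

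\subsection{Earlier work on the choice of update}
For Gaussian $\pi$, many affine maps are exact \cite{CRS}. Jorgensen and Marzouk \cite{JM} showed that non-Gaussian laws distinguish between them. Working with finite second moments, they proved three results.

The first is that the EnKU is exact if and only if the residual $Z=X-KY$ is independent of $Y$; for sufficiency see also \cite[Remark 4]{SBM}. The second is that the EnKU is then the only exact affine map, provided that $\Sigma_{YY}$ is invertible and $\pi$ avoids three classes $\cS_{\rm cov}$, $\cS_{\rm dec}$, $\cS_{\rm cyc}$. These classes are defined through one- and two-dimensional projections of $Z$. The third is that maps whose linear part does not depend on $s$ gain exactness only inside a class $\cS_{\rm nl\text{-}dec}$. They conjecture that this class is meagre, and they ask what happens when the linear part may depend on $s$ \cite[Section 3 and Appendix D]{JM}.

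\subsection{Summary of main results}
We consider arbitrary Borel probability laws and the following maps.

\begin{definition}
An \emph{affine update} is a Borel family $\ell=(\ell_s)_{s\in\R^m}$ of maps
\[
\ell_s(x,y)=A(s)x+B(s)y+c(s)\in\R^n .
\]
It is \emph{exact} for $\pi$ if $(\ell_s)_\sharp\pi=\pi_s$ for $\eta$-a.e.\ $s$. Let $\cG$ be the set of laws that have an exact affine update. Let $\cF$ be the set of laws that have one with $A$ and $B$ constant, and let $\cE$ be the set of laws with $X-KY\indep Y$ for some matrix $K$.
\end{definition}

The coefficients may depend on $\pi$ in any way. By measurable selection, the Borel requirement does not change $\cG$. For $\pi\in\cE$ we define the EnKU by \eqref{eq:enku}, with a matrix $K$ as in the definition; with finite second moments the Kalman gain is such a matrix. Thus $\cE\subseteq\cF\subseteq\cG$, and the first two classes extend the classes $\cE^{\rm EnKU}$ and $\cF$ of \cite{JM}. We answer four questions.

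\begin{enumerate}
\item \emph{When is the EnKU the only exact affine map?} Theorem \ref{thm:unique} gives a necessary and sufficient condition and lists all competing maps. The condition of \cite{JM} is not necessary (Example \ref{ex:gap}).
\item \emph{Does an observation-dependent gain enlarge the exact set?} It does not. Every exact update with $A\equiv I$ is the EnKU (Theorem \ref{thm:gain}), and Proposition \ref{prop:bias} is a sharp quantitative version.
\item \emph{What is $\cG$?} Theorem \ref{thm:triangular} describes all exact pairs $(\pi,\ell)$ explicitly when the posteriors are nondegenerate. Theorem \ref{thm:general} covers degenerate posteriors as well.
\item \emph{Is $\cS_{\rm nl\text{-}dec}$ meagre in $\cF$?} Not in the topology proposed in \cite{JM}. However, for a generic residual law no nonlinear dependence on $Y$ can be conditioned exactly (Theorem \ref{thm:category}).
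\end{enumerate}

\subsection{A comment on methods}
The starting point is that exactness says that $\pi$ is stationary for a random affine recursion driven by independent copies of $Y$. Such stationary laws have a classical theory. Bougerol \cite{Bou} described them for linear actions, and Bougerol and Picard \cite{BP} treated irreducible affine recursions. Aoun and Sert \cite{AS} classified stationary laws on projective spaces for invertible matrices under a moment condition. The recursion that arises here is never invertible and is in general reducible.

Theorem \ref{thm:general} adapts this theory to conditioning. Its proof uses the martingale lemma of Furstenberg and Guivarc'h--Raugi \cite[Chapter II]{BL}, and elements of minimal rank as in the semigroup approach of Mukherjea \cite{Muk}. The passage from there to Theorem \ref{thm:triangular} uses the special form of the conditioning problem. Lemma \ref{lem:fixed} is in the spirit of Urbanik's operator decomposability \cite{Urb}, and it strengthens the fixed-point analysis of \cite{JM}. We prove all of these ingredients in the form we need.

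\subsection{Notation}
A law is \emph{full} if no proper affine subspace carries it. $\Sym(\nu)$ is the group of invertible affine maps that preserve $\nu$. The rank of an affine map is the rank of its linear part, juxtaposition of maps means composition, and $\rho$ is the spectral radius. $\Pp_2$ is the space of laws with finite second moment, with the Wasserstein distance $W_2$, and $\Pp_2^0$ is its centered part. Throughout, $\omega=(Y_0,Y_1,\dots)$ is an i.i.d.\ sequence with law $\eta$, and $\theta\omega=(Y_1,Y_2,\dots)$. When we split a vector into two blocks, either block may be absent.

Assuming that $\pi$ is full loses nothing. Delete, one at a time, the coordinates of $Y$ that are a.s.\ affine functions of the other coordinates of $Y$. Then delete the coordinates of $X$ that are a.s.\ affine functions of what remains of $(X,Y)$. The resulting law is full, and its exact updates correspond to those of $\pi$ restricted to the affine hull of the support.

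\section{Characterizing the ensemble Kalman update}
Let $\pi\in\cE$, put $Z=X-KY$ and $\nu=\Law(Z)$, and use the version $\pi_s=\Law(Z+Ks)$ of the posterior. There are two ways to produce a copy of $Z$ from $(Z,Y)$ without simply keeping $Z$. One can apply a symmetry of $\nu$. One can also shrink an independent block of $Z$ and restore its spread using $Y$.

\begin{definition}
Let $\pi\in\cE$.
\begin{enumerate}
\item[(i)] $\pi\in\cS_{\rm sym}$ if $\Sym(\nu)\ne\{\id\}$.
\item[(ii)] $\pi\in\cS_{\rm ar}$ if, in some linear coordinates, $Z=(Z_1,Z_2)$ has independent blocks, $Z_2$ has dimension at least one, and
\begin{equation}\label{eq:ar}
Z_2\eqd\sum_{k\ge0}A_2^k(CY_k+b)
\end{equation}
for some $A_2,C,b$ with $\rho(A_2)<1$, the series converging a.s.
\end{enumerate}
\end{definition}

Both conditions concern the whole law of $Z$, whereas the classes of \cite{JM} only involve projections. The following theorem, proved in Appendix \ref{app:proofs}, shows that these two mechanisms account for every exact map.

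\begin{theorem}\label{thm:unique}
Let $\pi\in\cE$ and $s\in\R^m$.
\begin{enumerate}
\item Suppose that $\pi$ is full. An affine map $\ell$ satisfies $\ell_\sharp\pi=\pi_s$ if and only if, in some linear coordinates,
\[
\ell(x,y)=Ks+\bigl(O(z_1),\ A_2z_2+Cy+b\bigr),\qquad (z_1,z_2)=x-Ky,
\]
where $Z_1\indep Z_2$, $O\in\Sym(\Law(Z_1))$, $\rho(A_2)<1$, and \eqref{eq:ar} holds.
\item The EnKU is the only affine map with $\ell_\sharp\pi=\pi_s$ if and only if $\pi$ is full and $\pi\notin\cS_{\rm sym}\cup\cS_{\rm ar}$.
\end{enumerate}
\end{theorem}

If $Y$ is symmetric about a point, then so is the series \eqref{eq:ar}. Reflecting $Z_2$ while fixing $Z_1$ is then a nontrivial symmetry of $\nu$, so a single condition remains.

\begin{corollary}\label{cor:symmetric}
Let $\pi\in\cE$ be full, with $Y$ symmetric about a point, for instance Gaussian. The EnKU is the only exact affine map if and only if $\Sym(\nu)=\{\id\}$.
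\end{corollary}

\section{Beyond the ensemble Kalman update}
We now drop the assumption $\pi\in\cE$ and let every coefficient depend on $s$. The proofs are in the appendices.

\subsection{Observation-dependent gain}
In \cite{JM}, learned filters such as \cite{Bach} are modeled by updates $x+B(s)y+c(s)$, and it is suggested that the dependence of $B$ on $s$ can enlarge the exact set. This is not so. In fact we can describe all exact additive corrections, affine or not.

\begin{theorem}\label{thm:gain}
Let $\pi$ be any law and let $u:\R^m\times\R^m\to\R^n$ be Borel. Then $X+u(Y,s)$ has law $\pi_s$ for $\eta$-a.e.\ $s$ if and only if there is a Borel map $d$ such that
\[
X-d(Y)\indep Y\qquad\text{and}\qquad u(y,s)=d(s)-d(y)\quad \eta\otimes\eta\text{-a.e.}
\]
In particular, an affine update with $A\equiv I$ is exact if and only if $\pi\in\cE$ and, for $\eta$-a.e.\ $s$, it agrees $\pi$-a.e.\ with the EnKU.
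\end{theorem}

For integrable $X$, the correction $d(s)-d(y)$ is that of the conditional mean filter \cite{LB}. To compare inexact updates, define the bias of $\ell$ at $\pi\in\Pp_2$ by
\[
\beta(\ell)^2=\int W_2^2\bigl((\ell_s)_\sharp\pi,\pi_s\bigr)\,\eta(ds).
\]

\begin{proposition}\label{prop:bias}
Let $\pi\in\Pp_2$, let $K$ be the Kalman gain, and let $\sigma^2=\operatorname{tr}\Cov(X-KY)$. Every affine update with $A\equiv I$ satisfies
\[
\beta(\ell^{\rm EnKU})^2\le 2\sigma\,\beta(\ell).
\]
For each value of $\beta(\ell)/\sigma$ in $(0,1)$ there is a pair $(\pi,\ell)$ attaining equality.
\end{proposition}

\subsection{All exact affine updates}
When $A$ is unrestricted, new exact laws appear. The next theorem describes them, and it applies in particular to every $\pi$ with a density.

\begin{theorem}\label{thm:triangular}
Suppose that $\eta$ and $\eta$-almost all posteriors $\pi_s$ are full. An affine update $\ell$ is exact for $\pi$ if and only if there are an integer $0\le r\le n$, linear coordinates $x=(x_1,x_2)\in\R^r\times\R^{n-r}$, a matrix $K\in\R^{r\times m}$, and a law $\nu$ on $\R^r$ with the following properties.
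\begin{enumerate}
\item[(a)] For $\eta$-a.e.\ $s$, writing $z=x_1-Ky$,
\[
\ell_s(x,y)=\bigl(O_s(z)+Ks,\ \ D(s)x_2+C(s)z+B_2(s)y+c_2(s)\bigr),\qquad O_s\in\Sym(\nu).
\]
\item[(b)] The products $\Pi_k=D(Y_0)\cdots D(Y_{k-1})$, with $\Pi_0=I$, tend to $0$ a.s.
\item[(c)] Let $Z^{(0)}\sim\nu$ be independent of $\omega$, and let $Z^{(k+1)}=O_{Y_k}^{-1}(Z^{(k)})$. Then $\pi$ is the law of $(X_1,X_2,Y_0)$, where
\[
X_1=Z^{(0)}+KY_0,\qquad
X_2=\sum_{k\ge0}\Pi_k\bigl(C(Y_k)Z^{(k+1)}+B_2(Y_k)Y_{k+1}+c_2(Y_k)\bigr),
\]
and the series converges in probability.
\end{enumerate}
\end{theorem}

Thus the Kalman update is already exact for $X_1$. The update keeps no memory of $X_2$, whose law is dictated by $\eta$, $\nu$ and the coefficients.

For degenerate posteriors the form (a) can fail (Example \ref{ex:degenerate}), and we need a more flexible description. Fix $\eta$ and $\ell$, and define affine self-maps of $\R^{n+m}$ by
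\[
g_s(x,y)=(\ell_s(x,y),s),\qquad S_k=g_{Y_0}\cdots g_{Y_{k-1}} .
\]
Call $(\eta,\ell)$ \emph{stable} if the sequence $(S_k)$ is a.s.\ bounded. Let $\Gamma$ be the closed semigroup generated by the support of the law of $g_{Y_0}$, and let $r$ be the least rank of an element of $\Gamma$. Fix $L_0\in\Gamma$ of rank $r$ and factor it as $L_0=JP$, where $P:\R^{n+m}\to\R^r$ is linear and onto and $J$ is affine and injective.

\begin{theorem}\label{thm:general}
Let $\eta$ be any law on $\R^m$ and let $\ell$ be any affine update.
\begin{enumerate}
\item If $\ell$ is exact for some full law with observation marginal $\eta$, then $(\eta,\ell)$ is stable.
\item Suppose that $(\eta,\ell)$ is stable. Then $P(x,y)=Qx-Ky$ with $Q$ of rank $r\le n$, and the affine map
\[
\Xi_\omega=\lim_{k\to\infty}S_kJ\,(PS_kJ)^{-1}:\R^r\to\R^{n+m}
\]
exists a.s. The maps $O_\omega=Pg_{Y_0}\Xi_{\theta\omega}$ are a.s.\ invertible, and the closed group $G$ generated by the support of their law is compact.

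The laws with observation marginal $\eta$ for which $\ell$ is exact are precisely the laws of
\[
(X,Y)=\Xi_\omega(Z),
\]
where $Z$ is independent of $\omega$ and has a $G$-invariant law. In this representation $Y=Y_0$ and $Z=QX-KY$.
\end{enumerate}
\end{theorem}

Together with the reduction to full laws, this parametrizes $\cG$ with no assumption on moments or posteriors. The two extreme values of $r$ are simple.

\begin{corollary}\label{cor:extreme}
Let $\ell$ be exact for a full law $\pi$.
\begin{enumerate}
\item We have $r=n$ if and only if $\pi\in\cE$ and $\ell_s(x,y)=O_s(x-Ky)+Ks$ with $O_s\in\Sym(\Law(X-KY))$ for $\eta$-a.e.\ $s$. This is the case whenever $\E\log|\det A(Y)|$ exists and lies in $[0,\infty]$.
\item We have $r=0$ if and only if $A(Y_0)\cdots A(Y_{k-1})\to0$ a.s. In this case $\pi$ is the law of $(X,Y_0)$, where, in probability,
\[
X=\sum_{k\ge0}A(Y_0)\cdots A(Y_{k-1})\bigl(B(Y_k)Y_{k+1}+c(Y_k)\bigr).
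\]
\end{enumerate}
\end{corollary}

So an exact update that does not shrink volume on average is the EnKU up to symmetries of the posterior. For a scalar state, the two cases are the only ones.

\subsection{Weakly observation-dependent updates}
In \cite{JM}, the class $\cS_{\rm nl\text{-}dec}$ is defined as a subset of $\cF$, so the identity $\cF=\cE^{\rm EnKU}\cup\cS_{\rm nl\text{-}dec}$ proved there does not decide membership in $\cF$. Here is an intrinsic criterion.

\begin{proposition}\label{prop:F}
A full law $\pi$ lies in $\cF$ if and only if $X=Z+d(Y)$ with $Z\indep Y$ and, in some linear coordinates, $Z_1\indep Z_2$, the block $d_1$ is $\eta$-a.e.\ affine, and
\[
Z_2\eqd\sum_{k\ge0}A_2^k\bigl(A_2d_2(Y_k)+B_2Y_k+b\bigr)
\]
for some $A_2,B_2,b$ with $\rho(A_2)<1$, the series converging a.s.
\end{proposition}

We turn to the conjecture. Following \cite[Appendix D]{JM}, encode a square-integrable law $X=Z+d(Y)$, with $Z\indep Y$ and $\E Z=0$, by the pair
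\[
(\nu,\gamma)=\bigl(\Law(Z),\Law(d(Y),Y)\bigr).
\]
Let $\mathcal X$ be the space of all such pairs with the product $W_2$-topology. It contains $\cF_2=\cF\cap\Pp_2$, which we give the relative topology. The conjecture is that $\cS_{\rm nl\text{-}dec}$ is meagre in $\cF_2$. All we need about this class is that $\cF_2\setminus\cE\subseteq\cS_{\rm nl\text{-}dec}\subseteq\cF_2$ \cite[Section 3]{JM}.

\begin{theorem}\label{thm:category}
Let $n,m\ge1$.
\begin{enumerate}
\item The set $\cF_2\setminus\cE$ is not meagre in $\cF_2$. Hence neither is $\cS_{\rm nl\text{-}dec}$.
\item The whole of $\cF_2$ is nowhere dense in $\mathcal X$.
\item For each $\eta\in\Pp_2(\R^m)$ there is a comeagre set $\mathcal R_\eta\subset\Pp_2^0(\R^n)$ with the following property. If $Z\indep Y$, $Y\sim\eta$, $\Law(Z)\in\mathcal R_\eta$, and $d$ is any Borel map, then
\[
\Law(Z+d(Y),Y)\in\cG\iff d\text{ is $\eta$-a.e.\ affine}.
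\]
\end{enumerate}
\end{theorem}

By part 2, the conjecture becomes true if meagreness is measured in $\mathcal X$, but then the exact set of the EnKU is meagre too. Part 3 is a version that separates the two classes.

\section{Examples}
All examples in this section can be checked in closed form.

\subsection{Within $\cE$}
\begin{example}[The earlier condition is not necessary]\label{ex:gap}
Let $N$ and $Y$ be independent standard normal variables. Put $Z=(N,\max(N-1,0))$ and $X=Z+KY$. The first coordinate of $Z$ is symmetric and has the law of $Y$, so $\pi$ lies in both classes $\cS_{\rm cyc}$ and $\cS_{\rm dec}$ of \cite{JM}. The support of $Z$ consists of two rays of different masses issuing from $(1,0)$. A symmetry must fix the corner and act on each ray by a dilation that preserves a finite nonatomic measure, so it is the identity. By Corollary \ref{cor:symmetric}, the EnKU is the only exact affine map.
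\end{example}

\subsection{Beyond $\cE$}
\begin{example}[A banana-shaped prior]\label{ex:banana}
Let $X_1,\xi,\varepsilon$ be independent standard normal variables, and put $X_2=X_1^2+\xi$ and $Y=X_1+\varepsilon$. Given $Y=s$, we have $X_1\sim\mathcal N(s/2,1/2)$, and $\xi$ is still an independent standard normal variable. Consider
\[
\ell_s(x,y)=\Bigl(\frac{x_1}{\sqrt2}+\frac s2,\ \ \frac{x_2}{2}+\frac{sx_1}{\sqrt2}+\frac{s^2}4+\frac{\sqrt3}2(y-x_1)\Bigr).
\]
The output $X'=\ell_s(X,Y)$ satisfies $X_1'\sim\mathcal N(s/2,1/2)$ and $X_2'-(X_1')^2=(\xi+\sqrt3\,\varepsilon)/2$. The latter is standard normal and independent of $X_1'$, so $\ell$ is exact. The posterior variance of $X_2$ is $(3+s^2)/2$, which depends on $s$, so $\pi\in\cG\setminus\cF$. Here $B$ is constant, and it is the dependence of $A$ on $s$ that gives exactness.
\end{example}

\begin{example}[Degenerate posteriors]\label{ex:degenerate}
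Let $Y$ be uniform on $\{-1,1\}$, let $N$ be an independent standard normal variable, and put $X=(N,NY)$. The law $\pi$ is full, and the update $\ell_1(x,y)=(x_1,x_1)$, $\ell_{-1}(x,y)=(x_2,-x_2)$ is exact. The linear part of $S_k$ is a nonzero matrix with entries in $\{0,\pm1\}$, and its state block has rank one. So (a) and (b) of Theorem \ref{thm:triangular} could only hold with $r=1$. They would then give a linear form $z$ such that $z\circ g_1$ and $z\circ g_{-1}$ are both invertible affine functions of $z$. This is impossible, since the first depends only on $x_1$ and the second only on $x_2$.
\end{example}

\begin{example}[Equality in Proposition \ref{prop:bias}]\label{ex:equality}
Let $Z,Y$ be independent standard normal variables, and let $f$ be an even function with $f(Y)\sim\mathcal N(0,1)$. Put $X=Z+\delta f(Y)$ with $\delta>0$. Then $K=0$, $\sigma^2=1+\delta^2$, and $\pi_s=\mathcal N(\delta f(s),1)$. The EnKU returns $\mathcal N(0,\sigma^2)$, so its squared bias is $\delta^2+(\sigma-1)^2=2\sigma(\sigma-1)$. The update $x+\delta f(s)$ has bias $\sigma-1$, which gives equality. The ratio $(\sigma-1)/\sigma$ takes every value in $(0,1)$.
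\end{example}

\section{Discussion}
An exact affine update splits the state into a part that the Kalman update already conditions exactly and a part that it regenerates from simulated observations. Leaving $\cE$ requires the second part to be present, and hence requires contracting the state. Changing the gain alone never achieves this.

These statements concern one analysis step in the mean-field limit. They do not bear on the benefits of learned gains for small ensembles or over many steps, nor on architectures that are nonlinear in the state. Also, Theorem \ref{thm:triangular} generates all exact laws, but it is not a direct test on a given prior and likelihood. In view of Example \ref{ex:banana}, it would be interesting to find such a test for linear observations with Gaussian noise. We leave this open.

\appendix
\section{Size of the exceptional class}
Let $X=Z+d(Y)$ with $Z\indep Y$, so that $\pi_s=\Law(Z+d(s))$. If an affine map is exact at one value of $s$, then
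\begin{equation}\label{eq:location}
Z\eqd AZ+U,\qquad U=Ad(Y)+BY+b,
\end{equation}
for some $A,B,b$. Conversely, \eqref{eq:location} makes the update $Ax+By+b+d(s)$ exact. So for these laws, membership in $\cF$, membership in $\cG$, and solvability of \eqref{eq:location} are equivalent. We use the standard facts that $\Pp_2$ is Polish and that a subset of it is relatively compact exactly when $|x|^2$ is uniformly integrable on it.

\begin{proof}[Proof of Theorem \ref{thm:category}]
\emph{Part 3.} Let $\mathcal R_\eta$ consist of the laws in $\Pp_2^0(\R^n)$ that are full, are not affine images of $\eta$, and are indecomposable, meaning that they are not convolutions of two non-Dirac laws.

The non-full laws form a closed nowhere dense set. The centered affine images of $\eta$ form a $\sigma$-compact set. This set is meagre, because $|x|^2$ is not uniformly integrable on any ball of $\Pp^0_2$.

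Genericity of indecomposable laws in the weak topology is due to Parthasarathy, Ranga Rao and Varadhan \cite{PRV}; we give the argument for $W_2$. Factors of a square-integrable law are square-integrable. So the decomposable laws are the union over $j\ge1$ of the sets
\[
\mathcal D_j=\{\alpha*\alpha':\ \alpha,\alpha'\in\Pp_2^0,\ \operatorname{tr}\Cov\alpha\ge1/j,\ \operatorname{tr}\Cov\alpha'\ge1/j\}.
\]
By Jensen's inequality, $\int(|x|^2-M)_+\,d\alpha\le\int(|x|^2-M)_+\,d(\alpha*\alpha')$ for every $M$. The factors of a convergent sequence are therefore relatively compact, and $\mathcal D_j$ is closed. Finitely supported laws in which no two ordered pairs of distinct atoms have the same difference are dense. They are indecomposable: if $a\ne a'$ are atoms of $\alpha$ and $e\ne e'$ are atoms of $\alpha'$, then the pairs $(a+e,a'+e)$ and $(a+e',a'+e')$ have the same difference. Hence each $\mathcal D_j$ is nowhere dense, and $\mathcal R_\eta$ is comeagre.

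Now suppose that \eqref{eq:location} holds with $\Law(Z)\in\mathcal R_\eta$. Then $AZ$ or $U$ is constant. If $AZ$ is constant, fullness gives $A=0$, so $Z\eqd BY+b$, which is excluded. Hence $U$ is constant. Fullness then makes $A$ invertible, and $d(Y)=A^{-1}(U-BY-b)$ is affine in $Y$. Conversely, an affine $d$ gives a law in $\cE$.

\medskip\noindent
\emph{Part 1.} The function $\gamma\mapsto\inf_f\int|v-f(y)|^2\,\gamma(dv,dy)$, with $f$ ranging over bounded continuous maps, is nonnegative and upper semicontinuous on $\Pp_2(\R^{n+m})$. It vanishes exactly on the laws of the form $\Law(d(Y),Y)$. These laws therefore form a $G_\delta$ set, and $\mathcal X$ is Polish.

Let $\mathcal O\subset\mathcal X$ be the open set where both $\nu$ and $\gamma$ are full. It is dense, because finitely supported laws with sufficiently many atoms in general position are dense. It is disjoint from $\cE$, because for a law in $\cE$ the map $d(Y)=\E(X\mid Y)$ is affine, and then $\gamma$ is not full.

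The set $\cF_2\cap\mathcal O$ is nonempty. Indeed, take any full $\gamma$ and put $Z=\sum_{k\ge0}2^{-k-1}(d(Y_k)-\E d(Y))$. Then $Z$ is full and solves \eqref{eq:location} with $A=I/2$ and $B=0$.

The set $\cF_2\cap\mathcal O$ is also closed in $\mathcal O$. To see this, take covariances in \eqref{eq:location}:
\[
\Cov\nu\succeq[A\ \ B]\,(\Cov\gamma)\,[A\ \ B]^\top .
\]
Along a sequence converging in $\mathcal O$, the matrices $A,B$ are therefore bounded, and so is $b$, by taking means. We can pass to the limit in \eqref{eq:location} along a subsequence.

Thus $\cF_2\cap\mathcal O$ is a nonempty Polish space, open in $\cF_2$ and contained in $\cF_2\setminus\cE$. By Baire's theorem it is not meagre in $\cF_2$.

\medskip\noindent
\emph{Part 2.} If $\gamma$ is full, then $d$ is not affine. By part 3, $(\nu,\gamma)\notin\cF_2$ for a dense set of $\nu$. So $\cF_2\cap\mathcal O$ is closed and has empty interior in the dense open set $\mathcal O$. It follows that $\cF_2$ is nowhere dense.
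\end{proof}

\section{Proofs}\label{app:proofs}
We begin with the two results on updates with $A\equiv I$, which do not depend on the rest. We repeatedly use that no probability law is invariant under a nonzero translation.

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Sufficiency is clear. For necessity, let $\varphi_y$ be the characteristic function of $\pi_y$, and fix $t\in\R^n$. Exactness says that
\[
\varphi_s(t)=\int e^{i\langle t,u(y,s)\rangle}\varphi_y(t)\,\eta(dy)
\]
for a.e.\ $s$. The variance of the integrand is therefore
\[
\int\bigl|e^{i\langle t,u(y,s)\rangle}\varphi_y(t)-\varphi_s(t)\bigr|^2\eta(dy)=\int|\varphi_y(t)|^2\eta(dy)-|\varphi_s(t)|^2 .
\]
The right-hand side integrates to zero in $s$. Applying this to a countable dense set of $t$, we find that $\pi_s=\pi_y*\delta_{u(y,s)}$ for a.e.\ $(y,s)$. Fix $y_0$ for which this holds for a.e.\ $s$, and put $d(s)=u(y_0,s)$. Then $\pi_s=\pi_{y_0}*\delta_{d(s)}$, so $X-d(Y)\indep Y$ and $u(y,s)=d(s)-d(y)$ a.e.

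If $u(y,s)=B(s)y+c(s)$, fixing one typical $s$ shows that $d(y)$ equals $Ky$ plus a constant a.e., for some matrix $K$. Hence $\pi\in\cE$ and $u(y,s)=K(s-y)$ a.e.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bias}]
Let $a=\E(X-KY)$ and $R=X-KY-a$. Then $\E|R|^2=\sigma^2$, and $R$ is orthogonal in $L^2$ to every affine function of $Y$. Fix $s$, let $\beta_s=W_2((\ell_s)_\sharp\pi,\pi_s)$, and couple $X^s\sim\pi_s$ optimally with $\ell_s(X,Y)$. The variable $R^s=X^s-Ks-a$ has the law of $R$ given $Y=s$, and
\[
\ell_s^{\rm EnKU}(X,Y)-X^s=R-R^s .
\]
Since $A\equiv I$, this differs from $\ell_s(X,Y)-X^s$ by an affine function of $Y$. Hence
\[
\E\langle R,R-R^s\rangle=\E\langle R,\ell_s(X,Y)-X^s\rangle\le\sigma\beta_s ,
\]
and so
\[
W_2^2\bigl((\ell_s^{\rm EnKU})_\sharp\pi,\pi_s\bigr)\le\E|R-R^s|^2
=2\E\langle R,R-R^s\rangle+\E|R^s|^2-\sigma^2\le2\sigma\beta_s+\E|R^s|^2-\sigma^2 .
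\]
Integrate in $s$, using $\int\E|R^s|^2\eta(ds)=\sigma^2$ and $\int\beta_s\,\eta(ds)\le\beta(\ell)$. Example \ref{ex:equality} gives the equality cases.
\end{proof}

The remaining results rest on the following observation. The measure $\int(g_s)_\sharp\pi\,\eta(ds)$ has observation marginal $\eta$ and posteriors $(\ell_s)_\sharp\pi$. Therefore $\pi$ has observation marginal $\eta$ and $\ell$ is exact for $\pi$ if and only if
\begin{equation}\label{eq:stationary}
\pi=\int(g_s)_\sharp\pi\,\eta(ds).
\end{equation}
We call such a law \emph{stationary}. Note that $g_s\in\Gamma$ for a.e.\ $s$ and $S_k\in\Gamma$ a.s. We need two classical lemmas.

\begin{lemma}\label{lem:tight}
Let $\mu$ be full and let $T_k$ be affine maps such that the laws $(T_k)_\sharp\mu$ are tight. Then $(T_k)$ is bounded. Moreover, every affine self-map that preserves $\mu$ is invertible, and $\Sym(\mu)$ is compact.
\end{lemma}

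\begin{proof}
Otherwise, along a subsequence, $\|T_k\|\to\infty$ and $T_k/\|T_k\|\to T\ne0$. Tightness gives $T=0$ $\mu$-a.e., contradicting fullness. An affine self-map that preserves $\mu$ is onto, hence invertible. So $\Sym(\mu)$ is closed and bounded in the space of affine maps.
\end{proof}

\begin{lemma}[Furstenberg, Guivarc'h--Raugi; see \cite{BL}]\label{lem:martingale}
Let $\pi$ be stationary. Almost surely, $(S_k)_\sharp\pi$ converges weakly to a probability law $\pi^\omega$. We have $\E\pi^\omega=\pi$ and $\pi^\omega=(g_{Y_0})_\sharp\pi^{\theta\omega}$ a.s. Moreover, almost surely every limit point $L$ of $(S_k)$ satisfies
\begin{equation}\label{eq:absorb}
(Lh)_\sharp\pi=L_\sharp\pi=\pi^\omega\qquad\text{for all }h\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ range over a countable dense subset of $C_c(\R^{n+m})$, and put $F(h)=\int f\circ h\,d\pi$. This is a bounded continuous function of $h$. By \eqref{eq:stationary}, $F(S_k)$ is a bounded martingale. So $(S_k)_\sharp\pi$ converges vaguely a.s., and the limit has mean $\pi$. The limit therefore has mass one a.s., and the convergence is weak. The relation between $\pi^\omega$ and $\pi^{\theta\omega}$ follows from $S_{k+1}(\omega)=g_{Y_0}S_k(\theta\omega)$.

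Let $\mu_j$ be the law of $S_j$. By orthogonality of martingale increments,
\[
\E\sum_k\int|F(S_kh)-F(S_k)|^2\mu_j(dh)=\sum_k\bigl(\E F(S_{k+j})^2-\E F(S_k)^2\bigr)\le j\|f\|_\infty^2 .
\]
So almost surely, for all $j$ and $f$, we have $F(S_kh)-F(S_k)\to0$ for $\mu_j$-a.e.\ $h$. Every limit point $L$ then satisfies $F(Lh)=F(L)$ for $\mu_j$-a.e.\ $h$. By continuity this extends to the closure of the union of the supports of the $\mu_j$, which is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part 1 follows from Lemmas \ref{lem:martingale} and \ref{lem:tight}. We prove part 2 in four steps. Throughout, $L$ denotes a limit point of $(S_k(\omega))$ for a typical $\omega$. Such points exist by stability, and they lie in $\Gamma$.

\medskip\noindent
\emph{Step 1: minimal rank.} For $h\in\Gamma$, the element $L_0hL_0=J(PhJ)P$ of $\Gamma$ has rank at least $r$. So $PhJ$ is invertible. In particular, $hJ$ is injective and $Ph$ is onto. Write $P(x,y)=Qx-Ky$. The linear part of $Pg_s$ is $Q[A(s)\ \ B(s)]$, so $Q$ has rank $r$, and $r\le n$.

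\medskip\noindent
\emph{Step 2: an invariant marginal.} Let $\pi$ be stationary and put $\nu=P_\sharp\pi$. Applying \eqref{eq:absorb} to $L_0h$ and to $L_0$ gives
\[
(LJ)_\sharp(Ph)_\sharp\pi=\pi^\omega=(LJ)_\sharp\nu .
\]
Since $LJ$ is injective,
\begin{equation}\label{eq:invariant}
(Ph)_\sharp\pi=\nu\qquad\text{for all }h\in\Gamma .
\end{equation}
Taking $h=L$ shows that $P_\sharp\pi^\omega=\nu$, so $PLJ$ preserves $\nu$. Consequently
\begin{equation}\label{eq:lift}
\pi^\omega=\bigl(LJ(PLJ)^{-1}\bigr)_\sharp\nu .
\end{equation}

\noindent
\emph{Step 3: construction of $\Xi$.} By stability, the laws of the $S_k$ are tight. Let $\lambda$ be a limit point of their Ces\`aro averages. It is carried by $\Gamma$, and if $h\sim\lambda$ is independent of $Y$, then $g_Yh\sim\lambda$. Let $N$ be an independent standard Gaussian vector in $\R^{n+m}$. Then $\pi_*=\Law(h(N))$ is stationary, and $\nu_*=P_\sharp\pi_*$ is full because each $Ph$ is onto.

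By Step 2, the image $E_\omega$ of $LJ$ is the affine hull of the support of $\pi_*^\omega$. It therefore does not depend on the limit point $L$. By Step 1, $P$ maps $E_\omega$ bijectively onto $\R^r$. Let $\Xi_\omega$ be the inverse of this bijection. Then $LJ(PLJ)^{-1}=\Xi_\omega$ for every limit point $L$. As $(S_k)$ is bounded, the limit in the theorem exists and equals $\Xi_\omega$.

We have $P\Xi_\omega=\id$. The observation component of $\Xi_\omega$ is $Y_0$, because this is true of every $S_k$ with $k\ge1$. Finally, $\pi_*^\omega=(g_{Y_0})_\sharp\pi_*^{\theta\omega}$ gives $g_{Y_0}(E_{\theta\omega})=E_\omega$. So $O_\omega$ is invertible and
\begin{equation}\label{eq:equivariant}
g_{Y_0}\Xi_{\theta\omega}=\Xi_\omega O_\omega .
\end{equation}

\noindent
\emph{Step 4: the stationary laws.} If $\pi$ is stationary, \eqref{eq:lift} reads $\pi^\omega=(\Xi_\omega)_\sharp\nu$. Taking expectations, $\pi$ is the law of $\Xi_\omega(Z)$ with $Z\sim\nu$ independent of $\omega$. Applying $P$ to $\pi^\omega=(g_{Y_0})_\sharp\pi^{\theta\omega}$ shows that $O_\omega$ preserves $\nu$ a.s., so $\nu$ is $G$-invariant. In particular $G\subseteq\Sym(\nu_*)$, which is compact by Lemma \ref{lem:tight}.

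Conversely, let $Z$ be independent of $\omega$ with a $G$-invariant law. The vector $\Xi_{\theta\omega}(Z)$ is independent of $Y_0$ and has the law of $\Xi_\omega(Z)$. By \eqref{eq:equivariant}, its image under $g_{Y_0}$ is $\Xi_\omega(O_\omega Z)$, which again has this law. This is \eqref{eq:stationary}.
\end{proof}

We record one consequence. If there is a full stationary law $\pi$, then $L_\sharp\pi=(\Xi_\omega)_\sharp\nu$ shows that every limit point $L$ has image $E_\omega$. Hence
\begin{equation}\label{eq:limitpoint}
\operatorname{rank}L=r\qquad\text{and}\qquad L=\Xi_\omega PL .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:triangular}]
Suppose that (a) and (c) hold. Let $W$ be the vector built in (c) from $(Z^{(0)},Y_0,Y_1,\dots)$, and let $W'$ be built in the same way from $(Z^{(1)},Y_1,Y_2,\dots)$. Given $\omega$, the law of $Z^{(1)}$ is $\nu$. So $W'$ has law $\pi$ and is independent of $Y_0$. By (a), $W=g_{Y_0}(W')$. Thus $\pi$ is stationary.

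Conversely, let $\ell$ be exact. The hypotheses imply that $\pi$ is full, so Theorem \ref{thm:general} applies and $\nu=P_\sharp\pi$ is full. The main point is to show that every $h\in\Gamma$ descends through $P$:
\begin{equation}\label{eq:descend}
Ph=O_hP\qquad\text{for some }O_h\in\Sym(\nu).
\end{equation}
We may assume $r\ge1$ for this purpose. The compact group $\Sym(\nu)$ fixes a point $z_0$, and its linear parts preserve an inner product, which we use on $\R^r$. For a typical $\omega$ and every $h\in\Gamma\cup\{\id\}$, \eqref{eq:invariant} gives $(Ph\Xi_\omega)_\sharp\nu=(PhL)_\sharp\pi=\nu$. Hence
\begin{equation}\label{eq:isometry}
Ph\,\Xi_\omega\in\Sym(\nu).
\end{equation}
Let $V$ be the space of affine functions on $\R^{n+m}$ spanned by
\[
\psi_{t,h}(w)=\langle t,Ph(w)-z_0\rangle,\qquad t\in\R^r,\quad h\in\Gamma\cup\{\id\}.
\]
Each $h\in\Gamma$ acts linearly on $V$ by $T_h\psi=\psi\circ h$.

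\medskip\noindent
\emph{Step 1: $T_{g_s}$ is invertible for a.e.\ $s$.} By \eqref{eq:isometry}, every $\psi\in V$ vanishes at $\Xi_\omega(z_0)$, a point whose observation component is $Y_0$. Since $\eta$ is full, an element of $V$ that does not depend on $x$ must be zero. For a.e.\ $s$ the law $\pi_s=(\ell_s)_\sharp\pi$ is full, so $\ell_s$ is onto. Then $\psi\circ g_s=0$ forces $\psi(\cdot,s)=0$. So the affine function $\psi$ does not depend on $x$, and $\psi=0$.

\medskip\noindent
\emph{Step 2: $T=T_{g_s}$ has determinant $\pm1$.} Since $\pi=\E\pi^\omega$ is full, we can choose typical $\omega_1,\dots,\omega_M$ such that the spaces $E_{\omega_i}$ together affinely span $\R^{n+m}$. Define
\[
q(\psi)=\sum_{i=1}^M|\nabla(\psi\circ\Xi_{\omega_i})|^2 .
\]
Each $\psi\circ\Xi_{\omega_i}$ vanishes at $z_0$, so $q$ is a positive definite quadratic form on $V$. By \eqref{eq:isometry}, $q(\psi_{t,h})=M|t|^2$ for every $h$. Fix $t$ and $h$, and put $a_k=q(T^k\psi_{t,h})$ for $k\in\mathbb Z$. For $k\ge0$ we have $T^k\psi_{t,h}=\psi_{t,hg_s^k}$, so $a_k$ is constant in this range.

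Now $a_{k+1}-a_k$ is a linear functional of $(T\otimes T)^k$, and $T\otimes T$ is invertible. By the Cayley--Hamilton theorem, this sequence satisfies a linear recurrence that can be solved backwards. It vanishes for $k\ge0$, so it vanishes for all $k\in\mathbb Z$. As the $\psi_{t,h}$ span $V$, the powers $T^k$, $k\in\mathbb Z$, are bounded. Therefore $|\det T|=1$.

\medskip\noindent
\emph{Step 3: the form of the update.} By multiplicativity and continuity, $|\det T_h|=1$ for all $h\in\Gamma$. Taking $h=L_0=JP$ shows that $V=T_{L_0}V$ consists of affine functions of $P$. So $Ph=O_hP$ for an affine map $O_h$, which preserves $\nu$ by \eqref{eq:invariant}. This proves \eqref{eq:descend}.

Choose coordinates in which $Qx=x_1$, so that $P(x,y)=z$, and put $O_s=O_{g_s}$. Then \eqref{eq:descend} gives the first block in (a). The second block in (a) is simply a general affine function of $(x,y)$.

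By \eqref{eq:limitpoint} and \eqref{eq:descend}, every limit point has the form $L=\Xi_\omega O_LP$, so its linear part annihilates the vectors $(0,x_2,0)$. The linear part of $S_k$ maps such a vector to $(0,\Pi_kx_2,0)$. Since $(S_k)$ is bounded, (b) follows.

\medskip\noindent
\emph{Step 4: the series.} By \eqref{eq:descend}, $O_\omega=O_{Y_0}$. Put $W^{(k)}=\Xi_{\theta^k\omega}(Z^{(k)})$. Each $W^{(k)}$ has law $\pi$, has observation component $Y_k$, and satisfies $PW^{(k)}=Z^{(k)}$. By \eqref{eq:equivariant}, $W^{(k)}=g_{Y_k}(W^{(k+1)})$. Reading off the second block,
\[
X_2^{(k)}=D(Y_k)X_2^{(k+1)}+C(Y_k)Z^{(k+1)}+B_2(Y_k)Y_{k+1}+c_2(Y_k).
\]
Iterating, $X_2^{(0)}$ is the sum of the first $k$ terms of the series in (c) and the remainder $\Pi_kX_2^{(k)}$. The remainder tends to zero in probability, because $\Pi_k\to0$ and the law of $X_2^{(k)}$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extreme}]
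The state block of the linear part of $S_k$ is $A(Y_0)\cdots A(Y_{k-1})$.

\emph{Part 1.} If $r=n$, we may normalize $P$ so that $Q=I$. Then $X-KY\indep Y$, so $\pi\in\cE$, and $\Xi_\omega(z)=(z+KY_0,Y_0)$. Therefore
\[
O_\omega(z)=A(Y_0)z+\bigl(A(Y_0)K+B(Y_0)\bigr)Y_1+c(Y_0)-KY_0 .
\]
This map is a.s.\ a symmetry of $\nu$, and two symmetries with the same linear part coincide. So, given $Y_0$, the term containing $Y_1$ is constant. Since $\eta$ is full, $B=-AK$ a.e., and $\ell$ has the stated form. Conversely, that form gives $|\det A(s)|=1$, by compactness of $\Sym(\nu)$. The state block of every element of $\Gamma$ is then invertible, and $r=n$.

If $\E\log|\det A(Y)|\in[0,\infty]$, the random walk $\sum_{j<k}\log|\det A(Y_j)|$ has upper limit at least $0$ a.s. Some limit point $L$ then has an invertible state block, and \eqref{eq:limitpoint} gives $r=n$.

\emph{Part 2.} If $r=0$, all limit points are constant maps by \eqref{eq:limitpoint}, so the products tend to zero. Conversely, if they tend to zero, a limit point $L$ does not depend on $x$. Then $Lg_s$ is constant, and $r=0$. The series is obtained as in Step 4 of the previous proof, which uses only \eqref{eq:equivariant} and the decay of the products when $r=0$.
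\end{proof}

It remains to treat constant coefficients. If a matrix $A$ has bounded powers, its real Jordan form gives coordinates in which $A=A_1\oplus A_2$, with $A_1$ orthogonal and $\rho(A_2)<1$.

\begin{lemma}\label{lem:fixed}
Let $A=A_1\oplus A_2$ be as above, and let $Z,U$ be independent. Then $Z\eqd AZ+U$ if and only if all of the following hold:
\begin{enumerate}
\item[(i)] $U_1$ is a.s.\ constant, and the map $O(z)=A_1z+U_1$ preserves the law of $Z_1$;
\item[(ii)] $Z_1\indep Z_2$;
\item[(iii)] $Z_2\eqd\sum_{k\ge0}A_2^kU_2^{(k)}$ for i.i.d.\ copies $U^{(k)}$ of $U$, the series converging a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Sufficiency is immediate. For necessity, let $\varphi$ and $\chi$ be the characteristic functions of $Z_1$ and $U_1$. Then $|\varphi(t)|=|\varphi(A_1^\top t)|\,|\chi(t)|$, so $|\varphi((A_1^\top)^kt)|$ is nondecreasing in $k$. Since $A_1^k\to I$ along a subsequence, this sequence is constant. Hence $|\chi|=1$ near the origin, and $U_1$ is constant. This gives (i).

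Let $\Sigma_k=\sum_{j<k}A_2^jU_2^{(j)}$, independent of $Z$. Iterating the equation gives
\[
Z\eqd\bigl(O^k(Z_1),\ A_2^kZ_2+\Sigma_k\bigr).
\]
As $A_2^kZ_2\to0$ and $O^k(Z_1)\eqd Z_1$, the product laws $\Law(Z_1)\otimes\Law(\Sigma_k)$ converge to $\Law(Z)$. This gives (ii), and (iii) with convergence in law. By L\'evy's equivalence theorem, a series of independent terms that converges in law converges a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Every affine map can be written as $\ell(x,y)=Ks+A(x-Ky)+\tilde Cy+\tilde b$. It satisfies $\ell_\sharp\pi=\pi_s$ if and only if
\[
Z\eqd AZ+\tilde CY+\tilde b .
\]
In that case the maps $\ell+K(s'-s)$, $s'\in\R^m$, form an exact update. If $\pi$ is full, part 1 of Theorem \ref{thm:general} shows that $A$ has bounded powers. Apply Lemma \ref{lem:fixed} with $U=\tilde CY+\tilde b$. Since $\eta$ is full and $U_1$ is constant, the first block of $\tilde C$ vanishes. So $\ell$ has the form in part 1. Conversely, any map of that form satisfies the displayed equation, because its two blocks are independent and have the laws of $Z_1$ and $Z_2$.

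For part 2, suppose first that $\pi$ is not full. Adding to the EnKU a nonzero affine map that vanishes on the support of $\pi$ gives a second exact map. Now let $\pi$ be full. A map as in part 1 differs from the EnKU exactly when the second block is present, or when it is absent and $O\ne\id$. The first possibility can be realized if and only if $\pi\in\cS_{\rm ar}$, and the second if and only if $\pi\in\cS_{\rm sym}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Let $Ax+By+c(s)$ be exact. Then $\pi_s$ is the translate of $\Law(AX+BY)$ by $c(s)$. So $Z=X-d(Y)$ is independent of $Y$ for $d=c$, and \eqref{eq:location} holds. By part 1 of Theorem \ref{thm:general}, $A$ has bounded powers. Lemma \ref{lem:fixed} gives the independence of the blocks and the series for $Z_2$. It also shows that $A_1d_1(Y)+B_1Y$ is constant, so $d_1$ is affine. Conversely, under the stated conditions the update
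\[
\ell_s(x,y)=\bigl(x_1-d_1(y),\ A_2x_2+B_2y+b\bigr)+d(s)
\]
is affine, has a constant linear part, and is exact.
\end{proof}

\end{document}
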